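\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\beqn{\begin{eqnarray}}
\def\eeqn{\end{eqnarray}}
\def\as{\alpha_s}
\def\bas{\bar{\alpha}_s}
\def\sh{\hat{\sigma}}
\def\cF{{\cal F}}
\def\cR{{\cal R}}
\def\bk{{\bf k}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\MS{\overline{\rm MS}}

\title{All-order high-energy QCD predictions for\\
$W+2$~jet, $Z+2$~jet and $Wb\bar b$ production}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading high-energy logarithm of the $\MS$ partonic cross
sections for $W+2$~jets, $Z+2$~jets and $W^\pm b\bar b$, at every order in
$\as$ and with full color dependence. For $W^\pm b\bar b$ the whole series is
a single Mellin integral, exact in the quark mass. It gives the leading term
at N$^3$LO, one order beyond existing calculations. In the quark--gluon channel
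this term is positive for every choice of factorization scale. For
$W,Z+2$~jets we obtain a formula that is exact in the jet transverse momentum
cut, and we evaluate all logarithms of the cut in its NNLO term. The results
hold asymptotically in the partonic energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, to all orders in the strong coupling, the leading
behavior at large partonic energy $\sqrt{\hat s}$ of the QCD processes
\beqn
pp &\to& V+\mbox{2~jets}+X\;,\qquad V=W^\pm,Z\;,\nonumber\\
pp &\to& W^\pm+b\bar b+X\;.
\eeqn
Their next-to-leading order (NLO) rates at the LHC were obtained by Campbell,
Ellis and Rainwater~\cite{CER}. Those authors found stable two-jet rates, but
a $W^\pm b\bar b$ rate about 2.4 times the leading order (LO) one. They traced
the increase to the $qg$ channel, which first opens at NLO.

Since then, NLO calculations have reached $W+5$~jets~\cite{Bern} and
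$Wb\bar b+3$~jets~\cite{Anger}. Next-to-next-to-leading order (NNLO) results
exist for $Wb\bar b$ with massless~\cite{Hartanto} and
massive~\cite{Buonocore} quarks, and for $Zb\bar b$~\cite{Mazzitelli}. The
$Wb\bar b$ series still converges slowly: the inclusive $e^+\nu_e b\bar b$
cross section at 13.6~TeV is 18.3, 60.9 and 95.5~pb at the first three
orders~\cite{Buonocore}. For $V+2$~jets the leading-color two-loop amplitudes
are available~\cite{Abreu}, but we know of no complete NNLO cross section.

High-energy factorization~\cite{BFKL,CCH,CH} gives access to higher orders. It
has supplied all-order $\MS$ coefficients for heavy quark pairs~\cite{BE} and
for inclusive $V$ production~\cite{MB}. These two papers are the closest to
ours in method. Gluon ladders have also been attached to forward
bosons~\cite{ADMS,DYjet} and to heavy quarks~\cite{ADFMS} at large rapidity
separation. The High Energy Jets program resums them numerically for $V+$~jets,
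including configurations with an extra massless quark pair~\cite{HEJ}. These
calculations have a hard object at each end of the ladder. The $\MS$
coefficients also receive leading logarithms from unresolved partons collinear
to the beam, so they require a separate calculation.

We carry out that calculation here. The tree amplitudes and the ladder are
taken from the literature. The results that are new, to our knowledge, are the
all-order cross sections in Eqs.~(\ref{eq:jets}), (\ref{eq:main}) and
(\ref{eq:mainq}), and the explicit coefficients in Sec.~\ref{sec:app}. They
include the term $\as^5\ln^2\hat s$ for $Wb\bar b$ and the term
$\as^4\ln^2\hat s$ for $V+2$~jets. They go beyond the known perturbative orders
only in the high-energy limit, and we give no new hadronic cross section.

\section{General results}

We first set up the factorization for both processes and apply it to light
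jets. Heavy quarks are treated in Sec.~\ref{sec:heavy}.

\subsection{Input parameters}

The boson is on shell, with mass $M$, and couples to left- and right-handed
light quarks with strengths $g_L$ and $g_R$. We define
\beq
\alpha_V=\frac{g_L^2+g_R^2}{8\pi}\;,\qquad
\bas=\frac{N_c\as}{\pi}\;,\qquad
r=\frac{C_F}{C_A}\;,\qquad
Y=\ln\frac{\hat s}{M^2}\;.
\eeq
For the $W$, summed over final quark flavors, $\alpha_V=g_w^2/16\pi$. Leptonic
rates follow on multiplying by the branching ratio. We use the moments
\beq
\sh(\omega)=\int_0^\infty dY\,e^{-\omega Y}\,\sh(Y)\;,\qquad
a=\frac{\bas}{\omega}\;,
\eeq
so that $\omega^{-n-1}$ corresponds to $Y^n/n!$. All resummed expressions are
understood order by order in $a$. The running of $\as$ is subleading.

In $\sh_{qg}$ and $\sh_{qq}$ the first label denotes the quark or antiquark
that radiates the boson. A second label $q$ denotes any light quark or
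antiquark. When both incoming partons can radiate, the two contributions are
added. They do not interfere, since the boson emerges at opposite ends of the
rapidity range.

\subsection{Kinematic cuts and jet selection}

For $V+2$~jets we require at least two jets with $p_T>p_0$, found with any
infrared-safe algorithm of fixed radius. The radius does not affect the leading
logarithms, because confining two partons to a finite rapidity interval loses a
power of $Y$. There are no cuts on rapidities or on leptons.

For $Wb\bar b$ we take the total cross section with $b$ quark mass $m$ in the
four-flavor scheme, which is the inclusive observable of
Ref.~\cite{Buonocore}. The $W$ couples to light quarks only, so top quark
contributions are excluded.

\subsection{High-energy factorization}
\label{sec:fact}

We use two established results. The first is multi-Regge
factorization~\cite{BFKL,CCH}. The poles at $\omega=0$ come from chains of
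particle clusters separated by large rapidity intervals. At leading logarithmic
accuracy each interval is bridged by one reggeized gluon and gives one factor
$1/\omega$. The sum over gluons emitted between two clusters, with its virtual
corrections, is $G=(1-aK)^{-1}$. The kernel $K$ acts on functions of the
exchanged transverse momentum $\bk$ by
\beq
K\,(k^2)^{u-1}=\chi(u)\,(k^2)^{u-1}\;,\qquad 0<{\rm Re}\,u<1\;,
\eeq
where
\beq
\chi(u)=2\psi(1)-\psi(u)-\psi(1-u)
=\frac1u+2\zeta_3u^2+2\zeta_5u^4+\dots\;.
\label{eq:chi}
\eeq
The real emission part of $K$ is the convolution with $d^2\bq/(\pi q^2)$, where
$\bq$ is the transverse momentum of the emitted gluon.

The second result, due to Catani and Hautmann~\cite{CH}, concerns a chain that
starts on an incoming gluon. Write it as $G\delta$, where $\delta$ has unit
weight at $\bk=0$. When it is integrated with measure $dk^2$ against a hard
factor that is finite at $\bk=0$, its collinear poles form an overall $\MS$
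factor. The finite remainder is
\beq
\cF(k)=\frac{\gamma R(\gamma)}{k^2}\left(\frac{k^2}{\mu^2}\right)^{\gamma},
\qquad a\chi(\gamma)=1\;,\qquad \gamma=a+2\zeta_3a^4+\dots\;.
\label{eq:F}
\eeq
Here $\mu$ is the factorization scale, and
\beq
R(\gamma)=\left[\frac{\Gamma(1-\gamma)\chi(\gamma)}
{-\gamma\,\Gamma(1+\gamma)\chi'(\gamma)}\right]^{1/2}
\exp\left[\gamma\psi(1)+\int_0^\gamma dx\,
\frac{\psi'(1)-\psi'(1-x)}{\chi(x)}\right],
\eeq
so that $R=1+\frac83\zeta_3\gamma^3+\dots$. For an incoming quark, $\cF$ is
replaced by $r(\cF-\delta)$.

We now identify the leading chains. A chain with $n$ intervals has $n+1$
clusters, and each cluster costs at least one power of $\as$ in the cross
section. A cluster containing the boson costs just one power only if it is the
end cluster $qg^*\to q'V$. Any other such cluster needs a second parton or a
loop. The leading two-jet chains therefore consist of this end cluster and
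single partons, and they are of order $\as^{n+1}/\omega^n$.

The $b$ and $\bar b$ must lie in the same cluster, because quark exchange
across an interval is suppressed by a power of the energy. That cluster costs
$\as^2$ if it is a bare pair made from two gluons. It costs at least $\as^3$ if
it also contains the $W$, which needs a light quark line. The leading
$Wb\bar b$ chains therefore consist of $qg^*\to q'W$, one bare pair and single
partons. They are of order $\as^{n+2}/\omega^n$.

A second heavy pair or an additional exchanged gluon costs powers of $\as$
without gaining a pole. The $gg$ channel has no end cluster $qg^*\to q'V$, so
it is subleading in both processes.

Collinear counterterms respect this counting. The anomalous dimensions
$\gamma_{qq}$ and $\gamma_{qg}$ are of order $\as a^k$, so they generate only
subleading terms. The anomalous dimensions $\gamma_{gg}$ and $\gamma_{gq}$ are
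of order $a^k$. On the leg that radiates the boson they multiply a cross
section whose boson cluster is initiated by gluons, which is already
subleading. On the other leg they are accounted for by Eq.~(\ref{eq:F}).

\subsection{Vector boson emission}

The squared amplitude for $qg^*\to q'V$ is given in Eq.~(3.32) of
Ref.~\cite{ADMS}. Let the boson have transverse momentum $\bp$ and momentum
fraction $z=1-\bar z$. Including phase space and dividing by the result for
$qg^*\to q$ gives the emission probability
\beqn
P(k)&=&\frac{\alpha_V}{2\pi^2}\int_0^1dz\int d^2\bp\;\Omega\;,\nonumber\\
\Omega&=&z\left[\frac{(1+\bar z^2)k^2}{D_1D_2}
-\epsilon^2\left(\frac1{D_1}-\frac1{D_2}\right)^2\right],
\label{eq:P}
\eeqn
where $\epsilon^2=\bar zM^2$, $D_1=\bp^2+\epsilon^2$ and
$D_2=(\bp-z\bk)^2+\epsilon^2$. We write $P_<(k)$ for the same integral
restricted to $|\bk-\bp|<p_0$. In that region the outgoing quark fails the jet
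cut.

To take the Mellin transform of $P$, we write $\Omega$ as a sum of squares,
\beq
z\,\Omega=(1+\bar z^2)\left|\frac{\bp}{D_1}-\frac{\bp-z\bk}{D_2}\right|^2
+2\bar z\epsilon^2\left(\frac1{D_1}-\frac1{D_2}\right)^2 .
\label{eq:squares}
\eeq
Parseval's identity then gives the dipole form~\cite{dipole}
\beq
P(k)=\frac{\alpha_V}{\pi^2}\int_0^1\frac{dz}{z}\,\epsilon^2\int d^2\rho\,
\left[(1+\bar z^2)K_1^2(\epsilon\rho)+2\bar zK_0^2(\epsilon\rho)\right]
\left[1-J_0(zk\rho)\right].
\eeq
For $0<\lambda<1$ we use the integrals
\beqn
\int_0^\infty\frac{dk^2}{(k^2)^{1+\lambda}}\left[1-J_0(k\rho)\right]
&=&\left(\frac{\rho^2}{4}\right)^{\lambda}
\frac{\Gamma(1-\lambda)}{\lambda\,\Gamma(1+\lambda)}\;,\nonumber\\
\int d^2\rho\left(\frac{\rho^2}{4}\right)^{\lambda}K_\nu^2(\epsilon\rho)
&=&\frac{\pi\,\Gamma^2(1+\lambda)\Gamma(1+\lambda+\nu)\Gamma(1+\lambda-\nu)}
{\epsilon^{2+2\lambda}\,\Gamma(2+2\lambda)}\;.
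\eeqn
They yield
\beqn
\int_0^\infty\frac{dk^2}{k^2}\left(\frac{M^2}{k^2}\right)^{\lambda}P(k)
&=&\frac{\alpha_V}{\pi}\,
\frac{\Gamma(1-\lambda)\Gamma^3(1+\lambda)}{\lambda\,\Gamma(2+2\lambda)}
\nonumber\\
&&\times\int_0^1dz\,z^{2\lambda-1}\bar z^{-\lambda}
\left[\frac{1+\lambda}{\lambda}(1+\bar z^2)+2\bar z\right].
\label{eq:z}
\eeqn
The $z$ integral equals
$4(1+2\lambda)B(2\lambda,1-\lambda)/[\lambda(1+\lambda)(2+\lambda)]$. Setting
$\lambda=1-u$ and inverting the transform, we obtain
\beq
P(k)=\frac{2\alpha_V}{\pi}\int\frac{du}{2\pi i}\,I(u)
\left(\frac{k^2}{M^2}\right)^{1-u},\qquad
I(u)=\frac{\pi^2/\sin^2\pi u}{(1-u)(2-u)(3-u)}\;.
\label{eq:I}
\eeq
Here and below the contour is ${\rm Re}\,u=1/2$. Up to normalization, $u^2I(u)$
is the Drell--Yan impact factor of Ref.~\cite{MB}. Its expansion
$6u^2I=1+11u/6+\dots$ agrees with the zeroth moment of Eq.~(60) of that paper.

Equation~(\ref{eq:I}) shows that $P$ vanishes like $k^2\ln k^2$ at small $k$
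and grows like $\ln^2k^2$ at large $k$. A chain that starts on the boson
cluster is therefore free of collinear singularities.

\subsection{Two-jet cross sections}

We count jets in the chain by separating resolved from unresolved emission, as
was done for deep inelastic scattering in Ref.~\cite{jetrates}. The resolved
part of the kernel is
\beq
(\cR f)(\bk)=\int_{q>p_0}\frac{d^2\bq}{\pi q^2}\,f(\bk-\bq)\;.
\eeq
Giving each jet a weight $y$ replaces $K$ by $K+(y-1)\cR$. The chain from an
incoming gluon becomes
\beq
\left[1-aK-(y-1)a\cR\right]^{-1}\delta
=\sum_{j\ge0}(y-1)^j(aG\cR)^j\,G\delta\;.
\label{eq:gen}
\eeq
The scattered incoming parton is the first emission, so it is counted too.

The first factor $\cR$ supplies a transverse momentum larger than $p_0$, which
makes the hard factor finite at $\bk=0$. All collinear poles in a term with
$j\ge1$ thus lie in $G\delta$. Removing them leaves
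\beq
f_j=(aG\cR)^j\cF\;.
\eeq
At each order, $f_j$ has at most logarithmic singularities and falls like
$1/k^2$ up to logarithms. Both $K$ and $\cR$ preserve these properties.

The coefficients of $y^0$ and $y^1$ in Eq.~(\ref{eq:gen}) describe chains with
no jet and with one jet. The chains with at least one jet and with exactly one
jet are therefore
\beq
\cF_{\ge1}=\sum_{j\ge1}(-1)^{j-1}f_j\;,\qquad
\cF_{1}=\sum_{j\ge1}(-1)^{j-1}j\,f_j\;.
\eeq
An event passes the cuts if its chain contains a jet, except when that is the
only jet in the chain and the quark in the boson cluster is soft.

A quark scatters on a chain $f$ with cross section
$d\sh/dk^2=2\pi^2\as f/(N_ck^2)$. The normalization is fixed by $f=a/k^2$,
which must give the small-angle $qg$ result $2\pi\as^2/k^4$. Hence
\beq
\sh^{Vjj}_{qg}(\omega)=\frac{2\pi^2\as}{N_c}\int_0^\infty\frac{dk^2}{k^2}
\sum_{j\ge1}(-1)^{j-1}\left[P(k)-jP_<(k)\right]f_j(k)\;,\qquad
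\sh^{Vjj}_{qq}=r\,\sh^{Vjj}_{qg}\;.
\label{eq:jets}
\eeq
The second relation holds because the term $\delta$, which is subtracted for an
incoming quark, contains no jet. Equation~(\ref{eq:jets}) is valid for any
$p_0/M$. At order $\as^{n+2}$ only the terms $j\le n+1$ contribute. Each
integral converges, since $0\le P_<\le P$.

\subsection{Scale dependence}

The scale $\mu$ enters only through the factor $(\mu^2)^{-\gamma}$ in
Eq.~(\ref{eq:F}). At the hadron level this factor multiplies $g+r\Sigma$, where
$g$ and $\Sigma$ are the gluon and singlet quark distributions. At leading
logarithmic accuracy $g+r\Sigma$ evolves as $(\mu^2)^{\gamma}$ and the quark
distributions do not evolve. The $\mu$ dependence thus cancels in the sum over
all orders. The effect of truncating the sum is examined in
Sec.~\ref{sec:wbb}.

\section{Heavy flavor production}
\label{sec:heavy}

For the heavy pair we use the result of Ball and Ellis, Eq.~(3.12) of
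Ref.~\cite{BE}. Let $\sh_{g^*g^*}(\nu,\bk_1,\bk_2)$ be the lowest-order cross
section for two off-shell gluons to produce the pair, where $\nu$ is twice the
product of their longitudinal four-momenta. Let $H(k_1,k_2)$ be the azimuthal
average of $m^2\int(d\nu/\nu)\,\sh_{g^*g^*}$. With $s=\gamma_1+\gamma_2$,
${\rm Re}\,\gamma_i>0$ and ${\rm Re}\,s<1$, their result is
\beq
\int\frac{dk_1^2}{k_1^2}\frac{dk_2^2}{k_2^2}
\left(\frac{k_1^2}{m^2}\right)^{\gamma_1}
\left(\frac{k_2^2}{m^2}\right)^{\gamma_2}H
=\frac{\pi\as^2}{N_c^2-1}\,
\frac{\pi}{\sin\pi\gamma_1}\,\frac{\pi}{\sin\pi\gamma_2}\,
T(\gamma_1,\gamma_2)\;,
\label{eq:H}
\eeq
where
\beqn
T(\gamma_1,\gamma_2)&=&4N_c\,\frac{B(3-s,3-s)}{1-s}
\left[1+\frac{\Gamma^2(1-s)}{\Gamma^2(1-\gamma_1)\Gamma^2(1-\gamma_2)}\right]
\nonumber\\
&&-\frac{2}{N_c}\,(7-5s+3\gamma_1\gamma_2)\,
\frac{\Gamma(2-\gamma_1)\Gamma(2-\gamma_2)\Gamma(1-s)}
{\Gamma(4-2\gamma_1)\Gamma(4-2\gamma_2)}\;.
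\label{eq:T}
\eeqn

By Sec.~\ref{sec:fact}, the pair divides each leading chain into two parts. One
part starts on the incoming gluon. It is $G\delta$, and its term $\delta$
describes the case in which the pair is the end cluster.

The other part starts on the radiating quark. An ordinary quark gives $ra/k^2$
at first order. The boson carries no color, so its emission multiplies this
density by $P(k)$. Adding any number of gluons gives
\beq
\cF_W(k)=ra\,G\,\frac{P(k)}{k^2}
=\frac{2\alpha_V\as C_F}{\pi^2\omega\,k^2}\int\frac{du}{2\pi i}\,
\frac{I(u)}{1-a\chi(u)}\left(\frac{k^2}{M^2}\right)^{1-u}.
\label{eq:FW}
\eeq

The hard factor seen by the first part is $\int dk_1^2\,\cF_W(k_1)H(k_1,k_2)$.
On the line ${\rm Re}\,\gamma_1=1/2$, Eq.~(\ref{eq:H}) has a simple pole at
$\gamma_2=0$ and no other singularity in $-1<{\rm Re}\,\gamma_2<1/2$. The hard
factor thus has a finite limit at $k_2=0$, and Eq.~(\ref{eq:F}) applies. Unlike
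inclusive $V$ production~\cite{MB}, this process needs no $g\to q$ counterterm
at the accuracy considered. We have
\beq
\sh^{Wb\bar b}_{qg}(\omega)=\frac1{m^2}\int dk_1^2\,dk_2^2\;
\cF_W(k_1)\,H(k_1,k_2)\,\cF(k_2)\;.
\eeq
Both momentum integrals are now given by Eq.~(\ref{eq:H}), with $\gamma_1=1-u$
and $\gamma_2=\gamma$. We define
\beq
\sigma_0=\frac{\alpha_V\as^3}{\pi N_cM^2}\;,\qquad
L=\ln\frac{M^2}{m^2}\;,
\eeq
and
\beqn
F(u,\gamma)&=&\left(\frac{\pi}{\sin\pi u}\right)^3
\frac{\pi\gamma}{\sin\pi\gamma}\,
\frac{T(1-u,\gamma)}{(1-u)(2-u)(3-u)}\;,\nonumber\\
J(a,\gamma)&=&\int\frac{du}{2\pi i}\,\frac{e^{uL}F(u,\gamma)}{1-a\chi(u)}\;.
\label{eq:J}
\eeqn
The all-order cross sections are then
\beqn
\sh^{Wb\bar b}_{qg}(\omega)&=&\frac{\sigma_0}{\omega}\,R(\gamma)
\left(\frac{m^2}{\mu^2}\right)^{\gamma}J(a,\gamma)\;,
\label{eq:main}\\
\sh^{Wb\bar b}_{qq}(\omega)&=&r\left[\sh^{Wb\bar b}_{qg}(\omega)
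-\frac{\sigma_0}{\omega}\,J(a,0)\right].
\label{eq:mainq}
\eeqn
The second line follows from the replacement $\cF\to r(\cF-\delta)$.

At each order the integrand of $J$ falls like $e^{-3\pi|{\rm Im}\,u|}$ up to
powers, so the integral converges for every real $L$. No expansion in the mass
has been made, and with $m=m_t$ the same formulae describe QCD production of
$t\bar tW$. Leaving $z$ unintegrated in Eq.~(\ref{eq:z}) gives the distribution
in the momentum fraction of the $W$. The formulae do not cover $Zb\bar b$,
where emission from the heavy line is also leading.

The highest power of $L$ can be checked at every order. For $u$ and $a$ both
small, with $v=u-a$, Eqs.~(\ref{eq:T}) and (\ref{eq:J}) give
\beq
\frac{F(u,\gamma)}{1-a\chi(u)}\to
\frac19\left[\frac{2C_F}{u^2v^2}+\frac{C_A}{v^4}\right].
\label{eq:DL}
\eeq
This limit must also follow from strongly ordered parton branching, without
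Eq.~(\ref{eq:P}) or (\ref{eq:T}). Take $\mu=m$ and $t=\ln(k^2/m^2)$. The gluon
density is $g(t)=e^{at}$. The integrated $g\to q\bar q$ splitting rate per unit
$t$ is $\kappa=\as/6\pi$. Exchanged gluons accompanied by a heavy pair are
created at scale $t$ at the rate
\beq
S(t)=\frac{\as\kappa}{\pi\omega}
\left[2C_F\int_0^tdt'\,g(t')+C_A\,t\,g(t)+C_A\,\frac{t^2}{2}\,g'(t)\right].
\eeq
In the first term the pair already exists and either member radiates. In the
second the recoiling gluon splits into the pair. In the third the exchanged
gluon radiates a softer gluon, which splits.

The Laplace transform of the bracket is $2C_F/(uv)+C_Au/v^3$. Further gluon
evolution multiplies it by $1/v$, and conversion to a light antiquark by
$\kappa/u$. Annihilation into the $W$ supplies $4\pi^2\alpha_V/(N_cM^2)$. The
product is exactly $\sigma_0/\omega$ times Eq.~(\ref{eq:DL}). This confirms the
normalization and the leading singularity of both color structures.

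\section{Applications}
\label{sec:app}

We now expand each result through the first order at which the full cross
section is not known.

\subsection{{\boldmath $W^\pm b\bar b$} through N$^3$LO}
\label{sec:wbb}

Write $F=\sum_kF_k(u)\gamma^k$ and
$\langle X\rangle=\int du\,e^{uL}X(u)/2\pi i$. Inverting the moments gives
\beq
\sh_{qg}^{Wb\bar b}=\sigma_0\sum_{n\ge0}c_n\frac{(\bas Y)^n}{n!}\;,\qquad
\sh_{qq}^{Wb\bar b}=\sigma_0\sum_{n\ge1}d_n\frac{(\bas Y)^n}{n!}\;.
\eeq
The terms $n=0,1,2$ belong to NLO, NNLO and N$^3$LO. To this order $\gamma=a$
and $R=1$. At $\mu=m$ we therefore have
\beq
c_0=\langle F_0\rangle\;,\qquad
c_1=\langle\chi F_0+F_1\rangle\;,\qquad
c_2=\langle\chi^2F_0+\chi F_1+F_2\rangle\;.
\eeq
At another scale, with $\ell=\ln(m^2/\mu^2)$,
\beq
c_1\to c_1+\ell c_0\;,\qquad
c_2\to c_2+\ell c_1+\tfrac12\ell^2c_0\;.
\label{eq:mu}
\eeq
At any scale $d_n=r(c_n-b_n)$, where $b_n=\langle\chi^nF_0\rangle$.

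For $m\ll M$ we move the contour to the left. The pole at $u=0$ gives the
leading power. The next pole is at $u=-1$ and gives terms of order $m^2/M^2$
times powers of $L$. The Laurent coefficients at $u=0$ follow by inserting
\beq
\ln\Gamma(1+x)=-\gamma_Ex+\sum_{k\ge2}\zeta_k\frac{(-x)^k}{k}
\eeq
into each factor of $F$. They are listed in Table~\ref{tab:F}.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $u^0$ & $u^1$ & $u^2$ & $u^3$ & $u^4$ & $u^5$\\ \hline
$9u^4F_0$ & $17/3$ & $2/9$   & 32.3833  & 3.1569   & 103.5361 & 15.8434\\
$9u^5F_1$ & $35/3$ & $32/3$  & 56.4108  & 71.8333  & 151.6629 & 261.4727\\
$9u^6F_2$ & $62/3$ & $133/6$ & 106.3993 & 127.5686 & 339.6619 & 379.6603\\
\hline
\end{tabular}
\end{center}
\caption{Taylor coefficients for $N_c=3$. The decimal entries are rounded
combinations of rational numbers and $\zeta_2,\dots,\zeta_5$.}
\label{tab:F}
\end{table}

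Combining the table with Eq.~(\ref{eq:chi}), we find at $\mu=m$
\beqn
c_0&=&\frac{17}{162}L^3+\frac{L^2}{81}
+\left(\frac{371}{243}+\frac{34\zeta_2}{27}\right)L
-\frac{907}{729}+\frac{4\zeta_2}{81}+\frac{34\zeta_3}{27}\;,\nonumber\\
c_1&=&0.080247L^4+0.20165L^3+4.9330L^2+9.8459L+28.415\;,\nonumber\\
c_2&=&0.035185L^5+0.15303L^4+3.6147L^3+14.325L^2+69.064L+110.67\;,\nonumber\\
b_1&=&0.026235L^4+0.004115L^3+1.7991L^2+1.8645L+11.563\;,\nonumber\\
b_2&=&0.005247L^5+0.001029L^4+0.59969L^3+1.6891L^2+11.623L+21.673\;.
\eeqn
Table~\ref{tab:c} gives the values for the masses of Ref.~\cite{Buonocore}.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\mu$ & $c_0$ & $c_1$ & $c_2$ & $d_1$ & $d_2$\\ \hline
$m$     & 39.1 & 351 & 1915 & 109  & 729\\
$M/2+m$ & 39.1 & 177 & 745  & 32.4 & 209\\
$M$     & 39.1 & 132 & 566  & 12.3 & 130\\ \hline
\end{tabular}
\end{center}
\caption{High-energy coefficients for $W^\pm b\bar b$ with $M=80.379$~GeV and
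$m=4.92$~GeV, so that $L=5.587$. Terms suppressed by $m^2/M^2=0.004$ are
omitted.}
\label{tab:c}
\end{table}

The LO annihilation cross section falls like $1/\hat s$ up to logarithms, while
the NLO $qg$ cross section tends to the constant $c_0\sigma_0$. The channel
singled out in Ref.~\cite{CER} thus gains a full power of $\hat s$. Each later
order gains only one logarithm. At the central scale $\mu=M/2+m$ of
Ref.~\cite{Buonocore},
\beq
\sh_{qg}^{Wb\bar b}=39.1\,\sigma_0
\left[1+4.53\,\bas Y+9.51\,(\bas Y)^2+\dots\right].
\eeq

One may try to absorb such logarithms into the parton distributions by a choice
of $\mu$, as proposed for Drell--Yan production in Ref.~\cite{OMR}. Here the
NNLO logarithm vanishes at $\ell=-c_1/c_0$, which is $\mu\simeq430$~GeV. By
Eq.~(\ref{eq:mu}), the same scale minimizes the N$^3$LO coefficient, and
\beq
\min_\mu c_2=\left[c_2-\frac{c_1^2}{2c_0}\right]_{\mu=m}\simeq340\;.
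\eeq
The leading N$^3$LO term in the $qg$ channel is therefore positive at every
factorization scale.

\subsection{{\boldmath $W,Z+2$}~jets through NNLO}

We write Eq.~(\ref{eq:jets}) as
\beq
\sh^{Vjj}_{qg}=\frac{4\alpha_V\as^2}{M^2}\sum_{n\ge0}e_n\frac{(\bas Y)^n}{n!}\;,
\eeq
where $n=0,1,2$ now belong to LO, NLO and NNLO. We take $\mu=p_0\ll M$, define
$L_0=\ln(M^2/p_0^2)$, and use units in which $p_0=1$. With
$\tilde f(u)=\int dk^2\,(k^2)^{-u}f(k)$, Eq.~(\ref{eq:I}) gives
\beq
\sum_ne_na^{n+1}=\int\frac{du}{2\pi i}\,I(u)\,e^{uL_0}\,\tilde\cF_{\ge1}(u)
-\frac{\pi}{2\alpha_V}\int\frac{dk^2}{k^2}\,M^2P_<(k)\,\cF_1(k)\;.
\label{eq:e}
\eeq

We first show that the second term has a finite limit as $M\to\infty$. In
$M^2P_<$ change variables to $\epsilon^2$ and $\bq=\bk-\bp$, with $q<1$. The
Jacobian cancels the factor $M^2$. Equations~(\ref{eq:P}) and
(\ref{eq:squares}) give $0\le\Omega\le2k^2/(D_1D_2)$. For $M^2>8$, the integral
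$\int d^2\bq/(D_1D_2)$ is bounded by a constant times
\beq
\begin{array}{ll}
\ln(1+\epsilon^{-2})/(k^2+\epsilon^2)\quad & \mbox{for } k>2\;,\\
\min(\epsilon^{-2},\epsilon^{-4}) & \mbox{for } k<2,\ \epsilon>k\;,\\
\ln(2+k^2/\epsilon^2)/k^2 & \mbox{for } \epsilon<k<2\;.
\end{array}
\eeq
The first bound uses $D_1\ge k^2/4+\epsilon^2$. The second uses the Schwarz
inequality and $D_i\ge\epsilon^2$. The third uses $z>1/2$. Integration over
$\epsilon^2$ gives
\beq
M^2P_<(k)\le C\min(k^2,1)\,(1+|\ln k^2|)\;,
\eeq
with $C$ independent of $M$. By dominated convergence we may set $z=1$ at fixed
$\epsilon$. The second term of Eq.~(\ref{eq:e}) thus contains no logarithm of
$M$ at leading power.

For the first term, consider the chain with no jet, $\cF_0=\cF-\cF_{\ge1}$. At
order $a^n$ it contains at most $n$ emissions, all unresolved, so it vanishes
for $k>n$. Hence $\Delta=\cF_{\ge1}-\theta(k-1)\cF$ has compact support at each
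order, and
\beq
\tilde\cF_{\ge1}(u)=\frac{\gamma R(\gamma)}{u-\gamma}+\tilde\Delta(u)\;,\qquad
\int dk^2\,\cF_0=R(\gamma)-\tilde\Delta(0)\;,
\label{eq:Delta}
\eeq
with $\tilde\Delta$ analytic for ${\rm Re}\,u<1$. Taking the residues at
$u=\gamma$ and $u=0$, we find
\beq
\sum_ne_na^{n+1}=\gamma R(\gamma)
\left[I(\gamma)e^{\gamma L_0}-\frac1{6\gamma^2}-\frac{L_0+11/6}{6\gamma}\right]
+\frac{L_0}{6}\,\tilde\Delta(0)+{\cal O}(1)\;,
\label{eq:eall}
\eeq
where ${\cal O}(1)$ refers to $L_0\to\infty$. This fixes every power $L_0^2$
and higher, at all orders.

The single logarithm requires $\tilde\Delta(0)$. Subtracting the chain
equations for $\cF$ and $\cF_0$ gives
\beq
\cF_{\ge1}=aK\cF_{\ge1}+a\cR\cF_0\;.
\eeq
For $f$ of compact support,
\beq
\widetilde{\cR f}(u)=\int dk^2f(k)\left[\frac1u+h(k,u)\right],\qquad
h=\int_{q>1}\frac{d^2\bq}{\pi q^2}\left(|\bq+\bk|^{-2u}-q^{-2u}\right).
\eeq
In general $h={\cal O}(u)$. For $k\le1$ we have $h={\cal O}(u^2)$, because the
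azimuthal average of $\ln|\bq+\bk|$ is then $\ln q$.

At order $a^0$, $\cF_0=\delta$. Iterating, we obtain the coefficients of $a$,
$a^2$ and $a^3$,
\beqn
\tilde\cF^{(1)}_{\ge1}&=&\frac1u\;,\nonumber\\
\tilde\cF^{(2)}_{\ge1}&=&\chi\,\tilde\cF^{(1)}_{\ge1}+{\cal O}(u^2)
=\frac1{u^2}+2\zeta_3u+{\cal O}(u^2)\;,\nonumber\\
\tilde\cF^{(3)}_{\ge1}&=&\chi\,\tilde\cF^{(2)}_{\ge1}+{\cal O}(u)
=\frac1{u^3}+4\zeta_3+{\cal O}(u)\;.
\eeqn
In the last two lines we used that $\cF_0$ integrates to zero at the preceding
order, which follows from the preceding line and Eq.~(\ref{eq:Delta}). Thus
$\tilde\Delta(0)=4\zeta_3a^3+{\cal O}(a^4)$. Expanding Eq.~(\ref{eq:eall})
gives
\beqn
e_0&=&\frac{L_0^2}{12}+\frac{11L_0}{36}+{\cal O}(1)\;,\nonumber\\
e_1&=&\frac{L_0^3}{36}+\frac{11L_0^2}{72}
+\left(\frac{85}{216}+\frac{\zeta_2}{3}\right)L_0+{\cal O}(1)\;,\nonumber\\
e_2&=&\frac{L_0^4}{144}+\frac{11L_0^3}{216}
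+\left(\frac{85}{432}+\frac{\zeta_2}{6}\right)L_0^2\nonumber\\
&&+\left(\frac{575}{1296}+\frac{11\zeta_2}{18}+\frac{2\zeta_3}{3}\right)L_0
+{\cal O}(1)\;.
\eeqn
Other scales are reached as in Eq.~(\ref{eq:mu}), with $m$ replaced by $p_0$.
The constants and power corrections are determined by the convergent integrals
in Eq.~(\ref{eq:jets}), but we have not evaluated them. They will matter for
$p_0=20$~GeV, where $L_0$ is only about 3.

\section{Conclusions}

We have obtained the leading high-energy term of the $\MS$ partonic cross
sections for $W,Z+2$~jets and $W^\pm b\bar b$ at every perturbative order. The
all-order formulae keep the full dependence on color, on the jet cut and on the
quark mass. For $W^\pm b\bar b$ they show that the $qg$ channel, which gains a
power of the energy at NLO, gains one more logarithm at each later order. Its
leading N$^3$LO term is positive and cannot be removed by a choice of
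factorization scale.

These results do not replace the existing LHC predictions. Hadronic rates
receive large contributions from moderate $Y$, where lower logarithms and the
$gg$ channel need not be small. We have also made no numerical comparison with
fixed-order programs. The coefficients are limits that a future NNLO
calculation of $V+2$~jets or N$^3$LO calculation of $W^\pm b\bar b$ must
reproduce. They can also be combined with threshold information to approximate
those orders, as was done for top quark pairs~\cite{MUV}.

\end{document}
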